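# Gilmer's quantum ideal, mod p homology and Burnside quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer proved that his quantum invariant $j_p(M)$, divided by $(p-3)/2$, lies between the $p$-cut number and the Heegaard genus of $M$. We strengthen both inequalities. In particular the quotient lies between $b_p/3$ and $b_p$, where $b_p$ is the mod $p$ first Betti number, and we characterize equality in the upper bound. We show that $j_p$ is determined by a finite quotient of $\pi_1M$ together with the fundamental class. Finally, we compute $j_p$ for an infinite family of manifolds, which answers Gilmer's divisibility question negatively for every prime $p\ge7$.

## 1. Introduction

Closed 3-manifolds are connected and oriented. Fix a prime $p\ge5$ and a primitive $p$th root of unity $q$, and put
$$h=1-q,\qquad n=\frac{p-3}{2},\qquad b_p(M)=\dim H_1(M;\mathbb F_p).$$
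Thus $n$ is Gilmer's $d-1$. Up to phases, the $SO(3)$ quantum invariants $I_M(L)$ of all framed links $L\subset M$ generate an ideal of $\mathbb Z[q]$. Gilmer [G1] showed that this ideal has the form $(h^{j_p(M)})$, and that $j_p$ is additive under connected sum.

### Previously known results

The main theorem of [G1] is
$$c(M)\le c_p(M)\le \frac{j_p(M)}{n}\le g(M),\tag{1}$$
where $c$ is the cut number, $c_p$ the $p$-cut number and $g$ the Heegaard genus. The lower bounds come from Gilmer–Masbaum [GM] and Gilmer [G2]. By a theorem of H. Murakami [Mu], $j_p(M)=0$ when $b_p(M)=0$.

For the empty link, Cochran and Melvin [CM] proved that $I_M(\emptyset)$ has $h$-adic valuation at least $nb_p(M)/3$. For surgeries on links of Milnor degree $r$ they improved $1/3$ to $(r-1)/(r+1)$. Gilmer left open whether their methods apply to $j_p$. He also asked whether $j_p(M)$ is always divisible by $n$.

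I know of no later improvement of (1) and no answer to this question. The recent work [BD, DGS] on related ideals concerns primes other than $h$.

### New results

For a group $G$ put $D_r(G)=\gamma_r(G)\,G^p$. Here $\gamma_1(G)=G$, $\gamma_{r+1}(G)=[\gamma_r(G),G]$, and $G^p$ is generated by the $p$th powers. Let $F_c$ be the free group of rank $c$. For $r\ge2$ define
$$c_{p,r}(M)=\max\{c:\ \pi_1M\text{ maps onto }F_c/D_r(F_c)\}.$$

**Theorem A.** *For every closed 3-manifold $M$,*
$$\max\Big\{c_p(M),\frac{b_p(M)}3\Big\}\ \le\ \sup_{r\ge2}\frac{r-1}{r+1}\,c_{p,r}(M)\ \le\ \frac{j_p(M)}n\ \le\ b_p(M)\ \le\ g(M).$$

So mod $p$ homology determines $j_p$ up to a factor of three. The constants $1/3$ and $1$ are optimal, by additivity and the values $j_p(T^3)=j_p(S^1\times S^2)=n$ from [G1]. Both ends of (1) are improved by arbitrarily large amounts; see the end of §4.

By Kostrikin's theorem [K], the series $D_r(\pi_1M)$ stabilizes. The resulting quotient $B(M)$ is the largest finite quotient of $\pi_1M$ of exponent dividing $p$. Let $[M]_B\in H_3(B(M);\mathbb Z)$ be the image of the fundamental class.

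**Theorem B.** *If some epimorphism $\pi_1N\to B(M)$ sends $[N]$ to $[M]_B$, then $j_p(N)\ge j_p(M)$. In particular:*

1. *$j_p(M)$ depends only on the pair $(B(M),[M]_B)$.*
2. *If there is a degree one map $N\to M$, then $j_p(N)\ge j_p(M)$.*
3. *$j_p$ is invariant under $\mathbb F_p$-homology cobordism.*

**Theorem C.** *For each $b\ge1$ there is a finite group $Q_b$ of exponent $p$, depending only on $p$ and $b$, with the following property. If $b_p(M)=b$, then $j_p(M)=nb$ if and only if $\pi_1M$ maps onto $Q_b$.*

**Theorem D.** *For each $s\ge1$ there is a closed 3-manifold $M_s$ with $H_1(M_s)\cong\mathbb Z^2$ such that, for every prime $p\ge5$,*
$$j_p(M_s)=2n-\lfloor n/s\rfloor .$$

Thus $n\nmid j_p(M_2)$ for every $p\ge7$. (For $p=5$ we have $n=1$, and Gilmer's question is vacuous.) The coprime numbers $n$ and $2n-1$ are both values of $j_p$, so by additivity every sufficiently large integer is a value of $j_p$.

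The main tool is a skein-theoretic version of Goussarov's interdependent modifications of links [Go]. We combine it with the familiar interpretation of skein theory at $A=-1$ by $SL_2$ traces [Bu]. The use of Burnside groups for related surgery questions goes back to Dąbkowski and Przytycki [DP].

## 2. The quantum invariant and the upper bound

As in [G1], let $\mathcal O$ be $\mathbb Z[q]$ if $p\equiv3\pmod4$, and $\mathbb Z[q,i]$ otherwise. Let $R$ be its localization at a prime containing $h$. This is a discrete valuation ring with residue field $\mathbb F_p$. Its valuation $v$ satisfies $v(h)=1$, and
$$j_p(M)=\min_L v(I_M(L)).$$

We use Kauffman bracket skein theory with $A=-q^{(p+1)/2}\equiv-1\pmod h$ and loop value $\delta=-q-q^{-1}$. We extend $I_M$ linearly. Let $z$ be the core of a solid torus, and put $e_0=1$, $e_1=z$, $e_{k+1}=ze_k-e_{k-1}$.

We use the following facts. The first two are standard [BHMV], and the third is Murakami's theorem [Mu].

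**(Q1)** $I_{S^3}$ is the Kauffman bracket, with $I_{S^3}(\emptyset)=1$. If $M'$ is obtained from $M$ by surgery on a framed link $J$, then
$$I_{M'}(x)=u\,I_M(x\cup J(\omega))$$
for skeins $x$ in the exterior of $J$. Here $u\in R^\times$ is independent of $x$, and each component of $J$ is cabled by $\omega=\mathcal D^{-1}\sum_{k=0}^ne_k(\delta)e_k$, where $v(\mathcal D)=n$.

**(Q2)** $I_M$ vanishes on every link with a component cabled by $e_{n+1}-e_n$.

**(Q3)** If $b_p(M)=0$, then $v(I_M(\emptyset))=0$.

Put $y=z-\delta$, so that $y\equiv z+2\pmod h$. The roots of $e_{n+1}-e_n$ are $-q^k-q^{-k}$ for $1\le k\le n+1$. Hence
$$e_{n+1}-e_n=y\prod_{k=2}^{n+1}(y-\epsilon_k),\qquad \epsilon_k=q+q^{-1}-q^k-q^{-k}\in h^2R.\tag{2}$$
The Christoffel–Darboux identity gives $y\sum_{k=0}^ne_k(\delta)e_k=e_n(\delta)(e_{n+1}-e_n)$, and $e_n(\delta)$ is a unit. After rescaling $\omega$ by a unit, we therefore have
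$$\omega=\sum_{k=0}^na_kh^{n-2k}y^k,\qquad a_k\in R,\quad a_n=1.\tag{3}$$

**Lemma 2.1.** *Suppose the components of a framed link $K\subset M$ are independent in $H_1(M;\mathbb F_p)$. Then $H_1(M\setminus K;\mathbb F_p)\cong H_1(M;\mathbb F_p)$. Filling in a component by surgery divides this group by the class of that component.*

*Proof.* By duality, each component has a mod $p$ 2-cycle which meets it algebraically once and meets the others algebraically zero times. So all meridians vanish in $H_1(M\setminus K;\mathbb F_p)$. Both statements follow. ∎

**Proof of the upper bound in Theorem A.** Let $b=b_p(M)$, and let the components of $K$ represent a basis of $H_1(M;\mathbb F_p)$. Surgery on $K$ gives an $\mathbb F_p$-homology sphere. By (Q1) and (Q3),
$$v\big(I_M(K(h^n\omega))\big)=nb.\tag{4}$$
Since $h^n\omega\in R[z]$, we get $j_p(M)\le nb$. The inequality $b_p\le g$ is elementary. ∎

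## 3. Looped links

A *looped link* $\Gamma$ consists of a framed link, called the *base*, and finitely many further disjoint framed knots, called *loops*. Each loop is joined to the base by a short trivial band inside a small ball, its *junction*. The junctions are disjoint and meet no other strands. We treat them as points in general position arguments.

To *absorb* a loop is to band-sum it into the base. For a set $S$ of loops, let $\Gamma_S$ be the link obtained by absorbing the loops in $S$ and deleting the others. If $\Gamma$ has $f$ loops, put
$$[\Gamma]=\sum_S(-1)^{f-|S|}\Gamma_S,\qquad I_N(\Gamma)=I_N([\Gamma]).$$
We call $I_N(\Gamma)$ the *value* of $\Gamma$ in the closed manifold $N$. We need two observations.

**(L1)** A crossing change alters $[\Gamma]$ by $\pm(A-A^{-1})([\Gamma']-[\Gamma''])$. Here $\Gamma'$ and $\Gamma''$ are obtained by absorbing the loops involved in the crossing, of which there are at most two, and smoothing the crossing in the two ways. Indeed, only the terms $\Gamma_S$ containing those loops change. Similarly, a framing twist alters $[\Gamma]$ by $(-A^{\pm3}-1)[\Gamma']$, where the twisted loop, if any, is absorbed. All these coefficients lie in $hR$.

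**(L2)** In an annulus, a small base circle with one loop along the core has bracket $z-\delta=y$. A small base circle lying between two parallel core loops and joined to both has bracket $\delta-z-z+\delta=-2y$. An orientation of the base orients these two loops oppositely. Thus a knot cabled by $y^k$ is a unit times the bracket of a looped link with $2k$ loops, all parallel to the knot in its framing annulus.

### Exchanging a loop

Let $\lambda$ be a loop of $\Gamma\subset N$. Declare some of the other loops *frozen*. Let $U$ be the complement of the frozen loops in $N$, and let $\pi=\pi_1U$, based at the junction of $\lambda$.

An *error term* is a number $hI_N(\Gamma')$, where the base of $\Gamma'$ is arbitrary and its loops are those of $\Gamma$ with $\lambda$ and at most one further unfrozen loop omitted. Let $\mathcal E$ be the $R$-span of the error terms.

Delete $\lambda$ and orient the short base arc in its junction. For $g\in\pi$, replace this arc by a framed arc in $U$ which has the same ends, represents $g$, and is disjoint from the rest. Let $\Theta(g)$ be the value of the result modulo $\mathcal E$.

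This is well defined. A generic homotopy of the arc in $U$ crosses only the base, including the arc itself, and unfrozen loops. By (L1), these crossings and any framing changes contribute elements of $\mathcal E$.

Extend $\Theta$ linearly to $R[\pi]$. By construction:

- $h\Theta=0$;
- $I_N(\Gamma)\equiv\Theta([\lambda]-1)$ modulo $\mathcal E$;
- $\Theta((g_1-1)\cdots(g_r-1))$ is the value of a looped link in which $\lambda$ is replaced by $r$ consecutive loops of classes $g_1,\dots,g_r$.

We also allow factors $z_g$ in the argument of $\Theta$. Such a factor denotes an additional closed base component of class $g$, and is well defined for the same reason. The Kauffman relation at $A\equiv-1$ reads $g+g^{-1}+z_g=0$. So the identity
$$(g-1)^2=-g\,(z_g+2)\tag{5}$$
may be used anywhere inside $\Theta$.

**Lemma 3.1.** *If $[\lambda]=1$ in $\pi$, then $I_N(\Gamma)\in\mathcal E$. If $[\lambda]\in D_r(\pi)$, then modulo $\mathcal E$ the number $I_N(\Gamma)$ is an integer combination of values of looped links in which $\lambda$ is replaced by $r$ new loops and the other loops are unchanged.*

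*Proof.* The first statement is clear. Since $p=2(n+1)+1$ and $p\in hR$, equation (5) gives, inside $\Theta$,
$$g^p-1=(g-1)^p=(g-1)(-g)^{n+1}(z_g+2)^{n+1}.$$
We may take the copies of $z_g$ to be parallel. By (2), $(z+2)^{n+1}\equiv e_{n+1}-e_n\pmod h$. So by (Q2), $\Theta$ kills the two-sided ideal $\mathfrak p\subset\mathbb Z[\pi]$ generated by $p$ and all $g^p-1$.

Let $\mathfrak I\subset\mathbb Z[\pi]$ be the augmentation ideal. The elements $g$ with $g-1\in\mathfrak I^r+\mathfrak p$ form a subgroup. It contains $\gamma_r(\pi)$ and all $p$th powers, so it contains $[\lambda]$. Finally, $\mathfrak I^r$ is additively spanned by the products $(g_1-1)\cdots(g_r-1)$. ∎

**Lemma 3.2.** *A looped link $\Gamma$ with $f$ loops in any closed manifold $N$ satisfies $v(I_N(\Gamma))\ge f/2$.*

*Proof.* For $N=S^3$, use induction on $f$, the case $f=0$ being clear. Freeze nothing. By Lemma 3.1, $I_{S^3}(\Gamma)$ is a combination of error terms, and these have valuation at least $1+(f-2)/2$.

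In general, present $N$ by surgery on a link in $S^3$ and apply (Q1), (3) and (L2). In each resulting term, a surgery component contributes $2k$ loops and a coefficient of valuation at least $n-2k$, for some $k\le n$. Its net contribution to the estimate is $n-k\ge0$. ∎

## 4. The lower bound

**Proposition 4.1.** *Suppose $\phi:\pi_1M\to Q=F_c/D_r(F_c)$ is onto, where $r\ge2$. Then every looped link $\Gamma\subset M$ with $f$ loops satisfies*
$$v(I_M(\Gamma))\ge nc-\frac{2nc-f}{r+1}.$$

*Proof.* **Step 1: a surgery presentation.** The sequence
$$\ker\phi\to H_1(M;\mathbb F_p)\to H_1(Q;\mathbb F_p)=\mathbb F_p^c\to0$$
is exact. Choose a framed link $J^*$ whose components lie in $\ker\phi$ and form a basis of the kernel of the second map. Complete this to a basis of $H_1(M;\mathbb F_p)$ by a $c$-component framed link $L^*$.

Let $\Sigma$ be the result of surgery on $L^*\cup J^*$, and let $L\cup J\subset\Sigma$ be the dual framed link. Surgery on $L\cup J$ gives back $M$, and the framed longitudes of $L\cup J$ are the meridians of $L^*\cup J^*$. Let $\Sigma^\circ$ be the exterior of $L$ in $\Sigma$, and put $G=\pi_1\Sigma^\circ$. By Lemma 2.1, $H_1(G;\mathbb F_p)\cong\mathbb F_p^c$.

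On the exterior of $L^*\cup J^*$, the map $\phi$ kills all meridians and the longitudes of $J^*$. It therefore induces an epimorphism $\phi':G\to Q$ which kills the components of $J$ and the framed longitudes of $L$.

The finite $p$-group $G/D_r(G)$ is generated by $c$ elements, so it is a quotient of $Q$. It also maps onto $Q$ by $\phi'$. Comparing orders gives $\ker\phi'=D_r(G)$. Hence
$$\text{the components of $J$ and the framed longitudes of $L$ lie in }D_r(G).\tag{6}$$

**Step 2: a weighted estimate.** Consider looped links in $\Sigma$ whose loops are divided into three types:

- *$L$-loops*, which are parallel copies of components of $L$ in their framing annuli, of weight $r/(r+1)$;
- *$J$-loops*, which are parallel copies of components of $J$, of weight $1/2$;
- *free loops*, which are arbitrary, of weight $1/(r+1)$.

We claim that the value of such a looped link has valuation at least its total weight. We use induction on the number of loops that are not free. If there are none, Lemma 3.2 applies.

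Suppose there is a $J$-loop $\lambda$. Freeze all the $L$-loops. Then $\Sigma^\circ\subset U$, so $[\lambda]\in D_r(\pi_1U)$ by (6). Apply Lemma 3.1 and regard the new loops as free. In a main term, weight $1/2$ is replaced by $r/(r+1)\ge1/2$. An error term gains a factor $h$ and loses weight at most $1/2+1/2$. The induction hypothesis applies to all these terms and gives the claim.

Suppose instead that there are no $J$-loops, and let $\lambda$ be an $L$-loop. Freeze the other $L$-loops. Pushing $\lambda$ normally off its annulus is a homotopy in $U$ to a framed longitude in $\Sigma^\circ$. So again $[\lambda]\in D_r(\pi_1U)$. The main terms of Lemma 3.1 have unchanged total weight. An error term gains a factor $h$ and loses weight at most $r/(r+1)+1/(r+1)=1$. This completes the induction.

**Step 3: conclusion.** Move $\Gamma$ off the surgery tori and regard its loops as free. Expand $I_M(\Gamma)$ in $\Sigma$ using (Q1), (3) and (L2). A term has $a\le2nc$ loops along $L$, and $2m_i\le2n$ loops along the $i$th component of $J$. By Step 2 its valuation is at least
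$$(nc-a)+\sum_i(n-2m_i)+\frac{ra}{r+1}+\sum_im_i+\frac f{r+1}\ \ge\ nc-\frac{a-f}{r+1}.$$
Since $a\le 2nc$, the proposition follows. ∎

**End of the proof of Theorem A.** Taking $f=0$ gives $j_p(M)\ge n\frac{r-1}{r+1}c_{p,r}(M)$. Clearly $c_{p,2}=b_p$. It remains to check that $c_{p,r}\ge c_p$ for every $r$.

By [G2, Theorem 2.16], $M$ is weakly $p$-congruent to a manifold $M'$ with $c(M')\ge c_p(M)$. Thus $\pi_1M'$ maps onto a free group of rank $c_p(M)$. A weak type-$p$ surgery replaces a meridian relator $m$ by $m^al^{kp}$, where $l$ is a longitude and $p\nmid a$. This does not change $\pi_1/\pi_1^{\,p}$. Hence $\pi_1M$ maps onto $F_{c_p(M)}/D_r(F_{c_p(M)})$ for every $r$. ∎

**The size of the improvement.** Homology spheres have $b_p=0$ and can have arbitrarily large Heegaard genus.

At the other end, for every $b\ge4$ there is a manifold with $b_p=b$ and $c_p\le3$. Indeed, if $c_p\ge4$ then $c_{p,3}\ge4$. Cup products of degree one mod $p$ classes vanish on $F_4/D_3(F_4)$. So the triple cup product $\mu$ of $M$ satisfies $\mu(V,V,\cdot)=0$ for some 4-dimensional subspace $V\subset H^1(M;\mathbb F_p)$. For a given $V$ this imposes $6(b-4)+4$ independent linear conditions on $\mu$, and there are fewer than $2p^{4(b-4)}$ choices of $V$. Hence some alternating 3-form admits no such $V$. By Sullivan [Su], every integral alternating 3-form on $\mathbb Z^b$ is realized by a manifold with $H_1=\mathbb Z^b$.

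## 5. Proof of Theorem B

**Lemma 5.1.** *If $N$ is obtained from $M$ by surgery on a framed link whose components are trivial in $B(M)$, then $j_p(N)\ge j_p(M)$.*

*Proof.* We claim that if $\Gamma\subset M$ has $f$ loops, all trivial in $B(M)$, then
$$v(I_M(\Gamma))\ge j_p(M)+f/2.$$
For $f=0$ this is the definition of $j_p$. For $f>0$, any loop lies in $D_r(\pi_1M)$ for every $r$. Apply Lemma 3.1 with nothing frozen and $r\ge2j_p(M)+f$. The main terms have valuation at least $r/2$ by Lemma 3.2. By induction, the error terms have valuation at least $1+j_p(M)+(f-2)/2$. This proves the claim.

Now expand the invariant of a link in $N$ by (Q1), (3) and (L2). Each surgery component contributes at least $(n-2k)+k\ge0$ to the estimate. So every term has valuation at least $j_p(M)$. ∎

The remaining argument is a standard one in bordism; compare [CGO]. Put $G=B(M)$. Since $\Omega_3(BG)\cong H_3(G;\mathbb Z)$, the hypothesis gives a connected oriented cobordism $W$ from $M$ to $N$ over $BG$. Choose a handle decomposition on $M$ with handles of indices 1, 2 and 3 only, attached in this order.

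After the 1-handles, the level manifold is $M'=M\#k(S^1\times S^2)$, with group $\pi_1M*F_k$. Since $\pi_1M\to G$ is onto, we can slide feet of the 1-handles around loops in $M$ so that $F_k$ maps trivially to $G$.

Replace the 1-handle part of $W$ by the trace of zero surgery on a $k$-component unlink in $M$. This trace also has upper boundary $M'$, and its group is $\pi_1M'/\langle\!\langle F_k\rangle\!\rangle$. So the homomorphism to $G$ extends over the new cobordism. Since $\pi_1N\to G$ is onto, we can replace the 3-handles in the same way, working from the other end.

The resulting cobordism has only 2-handles, and $\pi_1M\to G$ extends over it. Its attaching circles are therefore trivial in $G$, and Lemma 5.1 gives $j_p(N)\ge j_p(M)$.

Statement (1) follows by symmetry. Statement (2) follows because a degree one map is onto on fundamental groups. For (3), Stallings' theorem [St] shows that both boundary inclusions into an $\mathbb F_p$-homology cobordism induce isomorphisms on pro-$p$ completions, hence on the quotients $B$. They identify the two fundamental classes, so (1) applies. ∎

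## 6. Proof of Theorem C

For a closed manifold $M$, let $\tau_M$ be $h^{-j_p(M)}I_M$ reduced modulo $h$. By (L1), its value on a link depends only on the homotopy classes of the components. We write $z_g$ for a component of class $g$, and write disjoint union as a product.

Lemmas 3.1 and 3.2, applied to a looped link with one loop, give
$$\tau_M\big((z_{wu}-z_u)x\big)=0\quad\text{if } w\in D_r(\pi_1M)\text{ and } r>2j_p(M).\tag{7}$$
Here $u\in\pi_1M$ and the link $x$ are arbitrary. If $j_p(M)=nb_p(M)$ and $g_1,\dots,g_b$ represent a basis of $H_1(M;\mathbb F_p)$, then (3) and (4) give
$$\tau_M\Big(\prod_i(z_{g_i}+2)^n\Big)\ne0.\tag{8}$$

Let $H$ be a handlebody of genus $b$, with group $F=\langle x_1,\dots,x_b\rangle$. Its double $DH=\#^b(S^1\times S^2)$ has the same group, and $j_p(DH)=nb$ by Theorem A. Write $\tau=\tau_{DH}$. We need one more standard fact; see [BHMV, Theorems 4.11 and 4.14] and [GM, §3].

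**(Q4)** Mark $\partial H$ with zero or two points of color 1. Its TQFT space has an orthogonal basis of colored graphs in $H$. These graphs are $\mathbb Z[q]$-combinations of tangles, and the double of each has an invariant in $DH$ of valuation exactly $nb$.

Call an $R$-skein $x$ in $H$ *negligible* if $\tau(x\cup x')=0$ for every tangle $x'$ in $-H$. By (Q4), the coordinates of a negligible skein in the graph basis lie in $hR$. By TQFT gluing:

**(N)** If $H$ is embedded in a closed manifold, a negligible skein can be replaced by $h$ times an $R$-skein in $H$ without changing any invariant.

### The group $Q_b$

Modulo $h$, the skein module of $H$ is a commutative algebra under disjoint union. Let $\mathcal C$ be its quotient by the ideal of negligible elements. The form $\tau(xx')$ on $\mathcal C$ is nondegenerate, and $\mathcal C$ is finite-dimensional by (Q4).

The algebra $\mathcal C$ is generated by the elements $z_g+2$, which are nilpotent by (2) and (Q2). So it is local, with maximal ideal $\mathfrak m$ and augmentation $\varepsilon$ given by $\varepsilon(z_g)=-2$. Put $\theta=\prod_i(z_{x_i}+2)^n$.

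**Lemma 6.1.** *Every nonzero ideal of $\mathcal C$ contains $\theta$.*

*Proof.* Surgery on the standard curves $x_i$ in $DH$ gives $S^3$, where the bracket modulo $h$ is $\varepsilon$. Hence $\tau(\theta x)=\tau(\theta)\varepsilon(x)$ for all $x$, and $\tau(\theta)\neq0$.

A nonzero ideal contains an element $a\ne0$ with $\mathfrak ma=0$. Then $\tau(ax)=\tau(a)\varepsilon(x)$ for all $x$. By nondegeneracy, $a$ is a nonzero multiple of $\theta$. ∎

Define
$$\mathcal N=\{w\in F:\ z_{wu}=z_u\text{ in }\mathcal C\text{ for all }u\in F\},\qquad Q_b=F/\mathcal N.$$
The set $\mathcal N$ is a subgroup, and it is normal because $z_g$ depends only on the conjugacy class of $g$. By (7), it contains $D_r(F)$ for $r>2nb$. So $Q_b$ is finite and has exponent dividing $p$.

If $w\in\mathcal N$, then $z_w+2=0$ in $\mathcal C$. By (8) applied to $DH$, the class of $w$ cannot belong to a basis of $H_1(F;\mathbb F_p)$, so it is zero. Thus $H_1(Q_b;\mathbb F_p)\cong\mathbb F_p^b$.

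### Necessity

Suppose $b_p(M)=b$ and $j_p(M)=nb$. Embed $H$ in $M$ so as to induce an isomorphism on $H_1(\,\cdot\,;\mathbb F_p)$. By (N), $\tau_M$ defines a functional on $\mathcal C$. The ideal $\{x:\tau_M(x\,\mathcal C)=0\}$ does not contain $\theta$, by (8). So it is zero by Lemma 6.1.

Take $r>2nb$. The map $F\to\pi_1M/D_r(\pi_1M)$ is onto, since the target is a finite $p$-group and the map is onto on mod $p$ homology. By (7) and the preceding paragraph, its kernel lies in $\mathcal N$. Hence $\pi_1M$ maps onto $Q_b$.

### Sufficiency

Suppose $\pi_1M$ maps onto $Q_b$, and fix $r>2nb$. We repeat the proof of Proposition 4.1 with $Q=Q_b$ and $c=b$. We obtain $\phi':G\to Q_b$ as before, but (6) needs a substitute.

Lift the generators of $Q_b$ to obtain $\iota:F\to G$. This map is onto modulo $D_r(G)$, and $\phi'$ kills $D_r(G)$. So every element of $\ker\phi'$ has the form $\iota(w)g'$ with $w\in\mathcal N$ and $g'\in D_r(G)$. It suffices to prove, in each application of Lemma 3.1, that
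$$\Theta(\iota(w)g')=\Theta(g').$$

Embed $H$ in $U$, disjoint from the rest of the looped link and inducing $\iota$. Route the variable arc first through $H$, and then along $g'$ outside $H$. Let $a_w$ and $a_1$ be arcs in $H$ with the same ends, representing $w$ and $1$. Closing $a_w-a_1$ by a tangle in $-H$ gives, up to homotopy, a skein $(z_{wu}-z_u)x$. So $a_w-a_1$ is negligible. The required equality follows from (N) and $h\Theta=0$.

Steps 2 and 3 now apply unchanged and give $j_p(M)\ge nb\,\frac{r-1}{r+1}$. Letting $r\to\infty$ and using the upper bound gives $j_p(M)=nb$. ∎

## 7. Proof of Theorem D

### The manifolds

Fix $s\ge1$ and put $r=4s-1$. In the free Lie ring on $X,Y$, put $C=[X,Y]$. Let $T$ be the labelled trivalent tree obtained from the bracket $(\operatorname{ad}C)^{2s-1}X$ by labelling its root $Y$. It has $2s$ leaves with each label. For a leaf $i$, let $T_i$ be the bracket obtained by rooting $T$ at $i$. Put
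$$\ell=\sum_{i\text{ labelled }Y}T_i .$$

We use the realization theorem for Milnor invariants, due to Cochran [Co], in the form given in [CST, §1]. It provides a link $L_1\cup L_2\subset S^3$ whose longitudes lie in the term $\gamma_r$ of the link group, and whose second longitude represents $\ell$ in $\gamma_r/\gamma_{r+1}$. Here $X,Y$ correspond to meridians $x_1,x_2$.

Let $M=M_s$ be zero surgery on this link. Then $H_1(M)=\mathbb Z^2$. Milnor's presentation [Mi] gives $\pi_1M/\gamma_r\cong F_2/\gamma_r$. By Proposition 4.1, the value of a looped link in $M$ with $f$ loops has valuation at least
$$w(f)=2n-\frac{4n-f}{4s}.$$
Taking $f=0$ gives $j_p(M)\ge2n-\lfloor n/s\rfloor$.

For the reverse inequality we study leading terms. The *leading term* of a looped link with $f$ loops is the class of its value in the $\mathbb F_p$-vector space
$$\Lambda_f=\{v\ge w(f)\}/\{v>w(f)\}.$$

### Step 1: symbols

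Now regard $X,Y$ as generic traceless $2\times2$ matrices over $\mathbb F_p$. The scalars
$$\xi=X^2,\qquad\eta=Y^2,\qquad\zeta=\tfrac12(XY+YX)$$
are algebraically independent. Bigrade $\mathbb F_p[\xi,\eta,\zeta]$ by the degrees in $X$ and $Y$, and put $\Delta=\xi\eta-\zeta^2$. Identify $H_1(M;\mathbb F_p)$ with the span of $X$ and $Y$.

Orient the base of a looped link $\Gamma$; this orients its loops. Each base component then gives a cyclic word $Z_1\cdots Z_k$, which lists the homology classes of its loops in order. The *symbol* of $\Gamma$ is the product of $-\operatorname{tr}(Z_1\cdots Z_k)$ over the base components.

**Claim.** *There is a linear map $\sigma$ from the polynomials of total degree $f$ to $\Lambda_f$ which sends the symbol of every looped link with $f$ loops to its leading term.*

Values with more than $f$ loops vanish in $\Lambda_f$. So does $h$ times a value with at least $f-3$ loops, since $3<4s$. This has three consequences for the leading term.

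- Crossing changes and framing twists do not affect it, by (L1).
- Rerouting a base arc does not affect it, since up to homotopy the difference is a bracket with one more loop.
- It is additive in the class of each loop, since $gg'-1=(g-1)+(g'-1)+(g-1)(g'-1)$.

So the leading term depends only on the list of cyclic words, and is multilinear in their letters.

An empty word contributes the factor $\delta\equiv-2$. A one-letter word gives zero, because (L2) rewrites it using two loops. By (5) and (L2), two consecutive equal letters $ZZ$ may be deleted at the cost of a factor $\frac12$ and a new cyclic word $Z(-Z)$. In symbols, this is the rule $ZZ=\frac12\operatorname{tr}(Z^2)$.

By polarization we may therefore use $XX=\xi$, $YY=\eta$ and $XY+YX=2\zeta$ inside words. These rules reduce every list of words to a combination of lists of two-letter words, exactly as they reduce its symbol. Up to nonzero scalars, lists of two-letter words in $X,Y$ correspond to monomials in $\xi,\eta,\zeta$. Define $\sigma$ on monomials by the leading terms of these lists. This proves the claim.

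By (L2), a knot of class $Z$ cabled by $y$ has symbol $-Z^2$.

### Step 2: $\sigma(\Delta^n)\ne0$

Cable the two meridians by $\omega$. By (4), the resulting invariant is a unit. In its expansion by (3) and (L2), a term with $f$ loops has valuation at least
$$2n-f+w(f)=(4n-f)\Big(1-\frac1{4s}\Big).$$
This is positive unless $f=4n$. So the unique term with $f=4n$ is a unit, which says that $\sigma(\xi^n\eta^n)\ne0$.

By (2) and (Q2), $\sigma$ kills every homogeneous multiple of $(Z^2)^{n+1}$. The lower terms in (2) do not contribute, because $2k+w(f-2k)>w(f)$ for $k\geq 1$. Take $Z=X-tY$ with $t\in\mathbb F_p$. The polynomial
$$(Z^2)^{n+1}=(\xi-2t\zeta+t^2\eta)^{n+1}=\sum_a E_a\,t^a$$
has degree $p-1$ in $t$. By interpolation, $\sigma$ kills every homogeneous multiple of each $E_a$. In particular it kills
$$\zeta^{a-2}\eta^{n+1-a}E_a\qquad(2\le a\le n+1),\tag{9}$$
all of which have bidegree $(2n,2n)$.

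Setting $\xi=\eta=1$ identifies the polynomials of this bidegree with the even polynomials in $\zeta$ of degree at most $2n$. The Legendre polynomials $P_a$ have generating function $(1-2t\zeta+t^2)^{-1/2}$, and $n+1\equiv-\frac12\pmod p$. So (9) becomes $\zeta^{a-2}P_a(\zeta)$ modulo $p$.

These polynomials have degrees $2,4,\dots,2n$, with nonzero leading coefficients $(-2)^a\binom{n+1}{a}$. They therefore span a hyperplane. Integration over $[0,1]$ is defined modulo $p$ on this space, since $2n+1<p$. It kills the same hyperplane, by orthogonality of the Legendre polynomials. Hence
$$\sigma(\Delta^n)=\sigma(\xi^n\eta^n)\int_0^1(1-\zeta^2)^n\,d\zeta=\frac{4^n(n!)^2}{(2n+1)!}\,\sigma(\xi^n\eta^n)\ne0.$$

### Step 3: a recursion

Since $w(f+4s)=w(f)+1$, multiplication by $A-A^{-1}$ maps $\Lambda_f$ to $\Lambda_{f+4s}$. We show that every polynomial $u$ of bidegree $(a,b)$ satisfies
$$\sigma\big(u\operatorname{tr}(Y\ell)\big)=\pm(2b+6)(A-A^{-1})\,\sigma(u),\tag{10}$$
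with a sign independent of $u$.

Put $f=a+b$. By linearity we may assume that $u$ is the symbol of a looped link $\Gamma$ whose loops are $a$ positive meridians of $L_1$ and $b$ positive meridians of $L_2$. Place these inside fixed tubular neighborhoods of $L_1$ and $L_2$.

Add a base circle $O$ with two loops. The first, $\mu$, is another such meridian of $L_2$. The second, $\lambda$, is a zero-framed longitude of $L_2$. Take $\lambda$ so close to $L_2$ that it passes inside all these meridians and bounds a disc in the surgery solid torus whose interior misses everything else. Absorbing $\lambda$ is then an isotopy, so the enlarged looped link has value zero.

Move $\lambda$ radially out of the tubular neighborhood, carrying its junction along, and compute in $\Lambda_{f+4s}$ using (L1). A framing twist or a crossing involving the base contributes $h$ times values with at least $f+1$ loops, which vanish there. The remaining crossings are those of $\lambda$ with the $b+1$ meridian loops of $L_2$. There is one with each, and they all have the same sign. Each contributes the same factor $\pm(A-A^{-1})$ times the oriented smoothing minus the other smoothing.

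- At a meridian belonging to $\Gamma$, both smoothings splice $O$ into the base of $\Gamma$ and put $\mu$ in the place of the absorbed meridian. The oriented smoothing has symbol $u$. The other reverses $O$ and has symbol $-u$. The difference is $2u$.
- At $\mu$, the oriented smoothing leaves $\Gamma$ together with two components without loops. The other leaves $\Gamma$ with one such component. The difference of symbols is $4u-(-2u)=6u$.

So the final looped link has value $\pm(2b+6)(A-A^{-1})\sigma(u)$ in $\Lambda_{f+4s}$.

We now compute this value in a second way. The loop $\lambda$ lies in the exterior of the tubular neighborhoods, and all other loops lie inside them. Freeze all the other loops. In the group ring of the exterior,
$$[\lambda]-1\equiv\ell(x_1-1,\,x_2-1)\pmod{\mathfrak I^{r+1}},$$
where the Lie polynomial $\ell$ is expanded using ring commutators. Apply $\Theta$. The error terms are $h$ times values with $f+1$ loops, and the terms from $\mathfrak I^{r+1}$ have $f+4s+1$ loops. Both kinds vanish in $\Lambda_{f+4s}$. What remains has symbol $-u\operatorname{tr}(Y\ell)$. This proves (10).

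### Step 4: conclusion

By invariance of the trace form, $\operatorname{tr}(YT_i)$ is the same for all $2s$ leaves $i$ labelled $Y$. We also have
$$C^2=-4\Delta,\qquad(\operatorname{ad}C)^3=-16\Delta\operatorname{ad}C,\qquad\operatorname{tr}(Y[C,X])=\operatorname{tr}(C^2)=-8\Delta.$$
Therefore
$$\operatorname{tr}(Y\ell)=2s\operatorname{tr}\big(Y(\operatorname{ad}C)^{2s-1}X\big)=s\,(-16\Delta)^s.$$

If $s\le n$, then $s(-16)^s$ is nonzero modulo $p$. So by (10), $\sigma(\Delta^{m+s})\ne0$ implies $\sigma(\Delta^m)\ne0$.

Put $k=\lfloor n/s\rfloor$. Starting from Step 2 and applying this implication $k$ times gives $\sigma(\Delta^{n-ks})\ne0$. If $s>n$, then $k=0$ and Step 2 alone suffices. Thus some $R$-combination of links in $M_s$ has an invariant of valuation exactly
$$w(4n-4ks)=2n-k.$$
Hence $j_p(M_s)\le2n-\lfloor n/s\rfloor$, which proves Theorem D. ∎
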